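# Short proofs of Meng's theorems on tensor powers over abelian $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng determined the growth of the non-projective part of $M^{\otimes n}$ when $M$ is a sum of syzygies and cosyzygies of the trivial module of an abelian $p$-group. This answered a question of Benson and Symonds. We derive his formula from a two-term recurrence and one integral, and extend the counterexample from even rank to every rank at least two. We also prove his other main theorem, which embeds the Green rings of cyclic $p$-groups in a normed algebra of functions, from the fact that restriction commutes with tensor products. An appendix gives short proofs of his theorems on core series.

## 1. Results and previous work

Throughout, $k$ is a field of characteristic $p>0$ and modules are finite-dimensional. The *core* $\Omega^0U$ of a $kG$-module $U$ is what remains after deleting its projective summands. Put
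$$c_n(M)=\dim\operatorname{core}(M^{\otimes n}).$$
A module is *$\Omega$-algebraic* if the non-projective indecomposable summands of its tensor powers lie in finitely many orbits of the syzygy operator $\Omega$.

Benson and Symonds [BS, 14.2] asked whether $c_n(M)$ is eventually linearly recursive for every such module. Chirvasitu, Hudson and Upadhyay [CHU] proved that its *core series* $\sum c_n(M)z^n$ is algebraic, and is rational when only shifts of one sign are needed. Meng [M] answered the question negatively.

The paper [M] designates two main theorems, its Theorems 1.2 and 1.1. They are Theorems A and B below. I know of no earlier proofs other than those in [M].

### Growth of the core

Let $G$ be a finite abelian $p$-group of rank $r\ge2$, and let $M=\bigoplus_{j\in\mathbb Z}(\Omega^jk)^{a_j}\ne0$. Put $\gamma=\sum a_j$. Let $X$ be a random variable with $\mathbb P(X=j)=a_j/\gamma$, with mean $\mu$ and variance $\sigma^2$. Let $Z$ be standard normal, and set
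$$s=r-1,\qquad C=\frac{|G|}{2\,s!}.$$

**Theorem A** ([M, Theorems 1.2 and 4.15]). *As $n\to\infty$,*
$$c_n(M)\sim\begin{cases}C\,|\mu|^s\,n^s\gamma^n&\text{if }\mu\ne0,\\[2pt] C\,\sigma^s\,\mathbb E|Z|^s\,n^{s/2}\gamma^n&\text{if }\mu=0,\ \sigma\ne0.\end{cases}$$
*If $\mu=\sigma=0$, then $c_n(M)=\gamma^n$.*

**Corollary.** *If $\mu=0$ and $\sigma\neq0$, then $M$ is $\Omega$-algebraic and $c_n(M)$ is not eventually recursive.*

For even $r$, the corollary is [M, Theorem 1.3]. The hypotheses $r\ge2$ and $\sigma\ne0$ are used in Meng's proofs and cannot be dropped. For example, $G=\mathbb Z/3$ and $M=\Omega k$ give the sequence $1,2,1,2,\dots$. Formula (3) below gives $c_n(M)$ exactly for cyclic groups as well.

### The algebra of concave functions

For integers $a,b,c$, put
$$L(a,b,c)=\dim k[T_1,T_2]/(T_1^a,T_2^b,(T_1+T_2)^c),$$
understood to be $0$ if an exponent is nonpositive. With $q$ running through the powers of $p$, define
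$$D(x,y,t)=\lim_{q\to\infty}q^{-2}L(\lceil qx\rceil,\lceil qy\rceil,\lceil qt\rceil).$$

Let $\mathcal F^+$ be the cone of Lipschitz functions $\mathbb R\to\mathbb R$ that vanish on $(-\infty,0]$, are concave and nondecreasing on $[0,\infty)$, and are constant on $[1,\infty)$. Put $\mathcal F=\mathcal F^+-\mathcal F^+$.

For $f\in\mathcal F$, let $m_f=-df'$ be the finite signed measure on $(0,1]$ given by $m_f((t,1])=f'_+(t)$ for $t\geq 0$. It is linear in $f$ and positive for $f\in\mathcal F^+$. Meng's product is
$$(f*g)(t)=\iint D(x,y,t)\,dm_f(x)\,dm_g(y).$$
Let $\Gamma_q$ be the Green ring of $\mathbb Z/q$. Its basis $\delta_1,\dots,\delta_q$ consists of the classes of the indecomposable modules of dimensions $1,\dots,q$.

**Theorem B** ([M, Theorem 1.1]).

1. *$(\mathcal F,+,*)$ is a commutative associative $\mathbb R$-algebra (no identity is required).*
2. *The additive map $\varphi_q:\Gamma_q\to\mathcal F$ with $\varphi_q(\delta_a)(t)=\min(qt,a)$ for $t\ge0$ is injective and multiplicative.*
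3. *The formula $\|f\|=\inf\{f_1(1)+f_2(1):f=f_1-f_2,\ f_i\in\mathcal F^+\}$ defines a submultiplicative norm.*

### What is new

For Theorem A, Meng uses Tate's resolution, quasi-polynomial alternating sums of Betti numbers, and an external lemma for their leading term. He then applies the central limit theorem together with convergence of its absolute moments, with separate expansions for $\mu\neq 0$ and $\mu=0$. The moment convergence is classical (see [vB]), but it is not a formal consequence of convergence in distribution, and [M, Lemma 4.14] uses it without proof.

We keep Meng's random-walk interpretation and replace the rest. A two-term recurrence gives all the syzygy dimensions, and one application of dominated convergence handles both cases. No probabilistic limit theorem is quoted. The recurrence also gives the odd-rank case of the corollary, which is new.

For Theorem B, Meng proves associativity by piecewise linear approximation, uniform derivative bounds, convergence of derivatives, and a convergence theorem for Stieltjes integrals. He imports the properties of $D$ from an earlier paper. We show instead that **sampling a function on the grid $q^{-1}\mathbb Z$ is a ring homomorphism to $\Gamma_q\otimes\mathbb R$**. Associativity is then inherited from the Green rings. The identity behind this also gives the existence of $D$ and the embedding.

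Sections 2 and 3 are independent of each other and of the appendix. No result of [M] is used.

## 2. Proof of Theorem A and the corollary

We use three textbook facts [B]. The module $\Omega^jU$ has no projective summands, its dual is $\Omega^{-j}(U^*)$, and
$$\operatorname{core}(\Omega^iU\otimes\Omega^jV)\cong\Omega^{i+j}(U\otimes V).\tag{1}$$

### An exact formula

Over $k[T]/(T^q)$, the module $k$ has a resolution by free modules of rank one, with differentials $T,T^{q-1},T,\dots$. The tensor product of $r$ such resolutions resolves $k$ over $kG$. It is minimal because its differentials have entries in the radical, and its $j$th term has rank $\binom{j+s}{s}$. Hence the numbers $d_j=\dim\Omega^jk=\dim\Omega^{-j}k$ satisfy
$$d_j+d_{j+1}=|G|\binom{j+s}{s}\qquad(j\ge0).$$

The operator $P(x)\mapsto P(x)+P(x+1)$ on polynomials is triangular with diagonal entries $2$. So a polynomial $P$ of degree $s$ solves the same recurrence. Comparing the top two coefficients gives
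$$P(x)=C\Big(x^s+\frac{s^2}{2}x^{s-1}+\cdots\Big).\tag{2}$$
The difference of two solutions alternates in sign, so $d_j=P(j)+\varepsilon(-1)^j$ for all $j\ge0$, where $\varepsilon=1-P(0)$.

Let $S_n$ be a sum of $n$ independent copies of $X$. By (1), the core of $M^{\otimes n}$ consists of $\gamma^n\,\mathbb P(S_n=j)$ copies of $\Omega^jk$ for each $j$. Thus $M$ is $\Omega$-algebraic, and
$$\gamma^{-n}c_n(M)=\mathbb E\,P(|S_n|)+\varepsilon\theta^n,\qquad\theta=\mathbb E(-1)^X\in[-1,1].\tag{3}$$

### One integral

Expressing absolute moments by Fourier integrals is a classical device; see [vB] and [Cho]. The following form needs no evaluation of constants and no error estimates.

**Lemma.** *Let $Y_n,Y$ be real random variables with all exponential moments finite. Suppose that $\mathbb Ee^{wY_n}\to\mathbb Ee^{wY}$ for every $w\in\mathbb C$. Then $\mathbb E|Y_n|^m\to\mathbb E|Y|^m$ for every integer $m\ge1$.*

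*Proof.* Rescaling $t$ shows that $\int_0^\infty\sin^{2m}(ty)\,t^{-m-1}dt=K|y|^m$, with $0<K<\infty$ independent of $y$. Hence
$$K\,\mathbb E|Y_n|^m=\int_0^\infty\mathbb E\sin^{2m}(tY_n)\,\frac{dt}{t^{m+1}},$$
and likewise for $Y$. The integrands converge pointwise to the one for $Y$, since $\sin^{2m}$ is a finite linear combination of exponentials. Moreover,
$$\sin^{2m}(ty)\le\min\big(1,\ (2m)!\,t^{2m}\cosh y\big),$$
and $\mathbb E\cosh Y_n$ is bounded because it converges. So the integrands are dominated by a constant multiple of the integrable function $\min(t^{-m-1},t^{m-1})$. ∎

### Proof of Theorem A

The entire function $\phi(w)=\mathbb Ee^{wX}$ satisfies $\mathbb Ee^{wS_n}=\phi(w)^n$ and
$$\phi(w)=1+\mu w+\tfrac12(\sigma^2+\mu^2)w^2+O(w^3).$$
Therefore $\phi(w/n)^n\to e^{w\mu}$. If $\mu=0$, then also $\phi(w/\sqrt n)^n\to e^{\sigma^2w^2/2}=\mathbb Ee^{w\sigma Z}$. For every $m\geq1$, the lemma gives
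$$\frac{\mathbb E|S_n|^m}{n^m}\to|\mu|^m,\qquad\text{and, if }\mu=0,\qquad\frac{\mathbb E|S_n|^m}{n^{m/2}}\to\sigma^m\,\mathbb E|Z|^m.\tag{4}$$
In both nondegenerate cases the leading term $C\,\mathbb E|S_n|^s$ therefore dominates (3), and it has the stated asymptotics. If $\mu=\sigma=0$, then $M=k^\gamma$. ∎

### Proof of the corollary

A sequence is eventually recursive exactly when its generating function is rational. In (3), the term $\varepsilon\theta^n$ has a rational generating function. So does the term coming from each even monomial of $P$, because
$$\sum_n\mathbb E(S_n^m)z^n=\partial_w^m\big(1-z\phi(w)\big)^{-1}\Big|_{w=0}.$$

Let $x_n$ be the contribution of the odd monomials, and now let $m$ be whichever of $s$ and $s-1$ is odd. By (2) and (4), $x_n\sim\kappa n^{m/2}$ with $\kappa>0$. The coefficients of the binomial series $(1-z)^{-1-m/2}$ are also asymptotic to a positive multiple of $n^{m/2}$. Hence
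$$\sum_n x_nz^n\sim\kappa'(1-z)^{-1-m/2}\qquad(z\uparrow1)$$
with $\kappa'>0$. A rational function cannot have a pole of non-integral order. ∎

## 3. Proof of Theorem B

Realize $\delta_a$ by $V_a=k[T]/(T^a)$, with the group generator acting as $1+T$. The rings $\Gamma_q$ are then nested. Let $\Gamma$ be their union tensored with $\mathbb R$. Put $\delta_0=0$, and define $\delta_x\in\Gamma$ for real $x\ge0$ by linear interpolation between consecutive integers.

For an integer $c\ge0$, let $\ell_c$ be the linear form on $\Gamma$ given by $\ell_c[V]=\dim V/T^cV$. Then $\ell_c(\delta_x)=\min(c,x)$. These forms separate the elements of $\Gamma$, because $2\ell_c-\ell_{c-1}-\ell_{c+1}$ extracts the coefficient of $\delta_c$.

On $V_a\otimes V_b=k[T_1,T_2]/(T_1^a,T_2^b)$, the element $T$ acts as $T_1+T_2(1+T_1)$. This is the image of $T_1+T_2$ under the automorphism that fixes $T_1$ and sends $T_2$ to $T_2(1+T_1)$. Therefore
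$$L(a,b,c)=\ell_c(\delta_a\delta_b).$$
Also, $L$ is symmetric in its three arguments, since it is the dimension of $k[T_1,T_2,T_3]/(T_1+T_2+T_3,T_1^a,T_2^b,T_3^c)$.

### The key identity

Let $Q$ be a power of $p$. Restrict to the subgroup generated by $(1+T)^Q=1+T^Q$, which replaces $T$ by $T^Q$. If $a=Qj+i$ with $0\le i<Q$, then $V_a$ restricts to $V_j^{Q-i}\oplus V_{j+1}^i$, whose class is $Q\delta_{a/Q}$. (This decomposition is standard in Han–Monsky theory [HM]. The link between restriction and interpolation is noted in [M, §3.3], after associativity has been proved there.)

Restriction commutes with tensor products, so
$$L(a,b,Qc)=Q^2\,\ell_c(\delta_{a/Q}\,\delta_{b/Q}).$$
Take $a=\lceil Qqx\rceil$ and $b=\lceil Qqy\rceil$ with $x,y\ge0$, and let $Q\to\infty$. The limit defining $D(x,y,c/q)$ exists, and
$$\boxed{D(x,y,c/q)=q^{-2}\,\ell_c(\delta_{qx}\,\delta_{qy}).}\tag{5}$$

### The product is well defined

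The function $c\mapsto L(a,b,c)$ on $c\ge 0$ is a sum of functions $\min(c,j)$. Its increments thus lie between $0$ and $L(a,b,1)=\min(a,b)$. Squeezing $t$ between points of $\mathbb Z[1/p]$ now shows that $D(x,y,t)$ exists for all $t$, and is nondecreasing and $\min(x,y)$-Lipschitz in $t$. Since $D$ is symmetric, it is continuous.

Let $x,y\in[0,1]$. The element $\delta_{qx}\delta_{qy}$ has nonnegative coefficients. By (5), $D(x,y,\cdot)$ is concave on each grid $q^{-1}\mathbb Z_{\ge0}$, and hence on $[0,\infty)$. Taking $q=1$, where $\delta_x\delta_y=xy\,\delta_1$, gives $D(x,y,t)=xy$ for $t\ge1$. Thus $D(x,y,\cdot)$ lies in $\mathcal F^+$, with Lipschitz constant at most $1$.

Integrating against finite positive measures gives $\mathcal F^+*\mathcal F^+\subseteq\mathcal F^+$. So $*$ is a bilinear product on $\mathcal F$.

### Part 1

Integrating $f'_+$ gives
$$f(t)=\int\min(t,x)\,dm_f(x)\qquad(t\ge0).\tag{6}$$
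Define a linear map $\pi_q:\mathcal F\to\Gamma_q\otimes\mathbb R$ by
$$\pi_qf=q^{-1}\int\delta_{qx}\,dm_f(x).$$
By (6), $\ell_c(\pi_qf)=f(c/q)$. Integrating (5) therefore gives
$$\ell_c(\pi_qf\cdot\pi_qg)=(f*g)(c/q)=\ell_c\big(\pi_q(f*g)\big)$$
for every $c$. So $\pi_q$ is multiplicative.

A continuous function is determined by its values on $\mathbb Z[1/p]$. Hence the maps $\pi_q$ embed $(\mathcal F,+,*)$ in the commutative associative algebra $\prod_q(\Gamma_q\otimes\mathbb R)$.

### Part 2

For $v\in\Gamma_q$ we have $\varphi_q(v)(c/q)=\ell_c(v)$, so $\varphi_q$ is injective. The measure of $\varphi_q(\delta_a)$ is a point mass of weight $q$ at $a/q$. By the symmetry of $D$ and (5), for $t\ge0$,
$$\big(\varphi_q(\delta_a)*\varphi_q(\delta_b)\big)(t)=q^2D(t,a/q,b/q)=\ell_b(\delta_{qt}\,\delta_a).$$
This function is linear between consecutive points $c/q$ and equals $L(a,b,c)$ at $c/q$. The same is true of $\varphi_q(\delta_a\delta_b)$, so the two agree.

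### Part 3

Since $\mathcal F^+$ is a convex cone, $\|\cdot\|$ is a seminorm. It is a norm because $|f(t)|\le\|f\|$ for all $t$. From $D(x,y,1)=xy$ and (6) we get $(f*g)(1)=f(1)g(1)$.

If $f=f_1-f_2$ and $g=g_1-g_2$ with $f_i,g_i\in\mathcal F^+$, then
$$f*g=(f_1*g_1+f_2*g_2)-(f_1*g_2+f_2*g_1).$$
Hence $\|f*g\|\le(f_1(1)+f_2(1))(g_1(1)+g_2(1))$. Taking infima finishes the proof. ∎

## Appendix. The theorems on core series

### The degree bound

Let $G$ be a finite group. Suppose that, modulo projectives,
$$M_i\otimes M\cong\bigoplus_jA_{ij}(\Omega)M_j,\qquad N\cong\bigoplus_jv_j(\Omega)M_j,$$
where $A$ is a finite square matrix and $v$ is a row vector over $\mathbb N[u^{\pm1}]$. Write $\det(1-zA)=u^{-\nu}h(u,z)$, where $h$ is a polynomial of degree $d$ in $u$ that is not divisible by $u$. Call a root $u=\rho(z)$ of $h$ *small* if it tends to $0$ with $z$.

**Theorem C.** *The series $f(z)=\sum_n\dim\operatorname{core}(N\otimes M^{\otimes n})z^n$ lies in the field generated over $\mathbb C(z)$ by the small roots. Its degree over $\mathbb C(z)$ is at most $\binom d\nu$.*

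Taking $N=M$ covers the core series $1+zf(z)$ of an $\Omega$-algebraic module. The bounds in [M, Theorem 1.4] are $d!$ in general and $d!/(d-\nu)!$ for $1\times1$ matrices. Like Meng, we use the classical residue method. The improvement comes from symmetry in the small roots, as for diagonals of rational functions [BDS].

*Proof.* Let $F_j(u,z)$ be the $j$th entry of $v(1-zA)^{-1}$. For small $z$ it is holomorphic in $u$ near the annulus $\frac12\le|u|\le2$, and
$$f=\sum_{j,m}\dim(\Omega^mM_j)\,[u^m]F_j.$$

By the Evens–Venkov theorem [E], $\operatorname{Ext}^*_{kG}(U,V)$ is a finitely generated module over the finitely generated graded-commutative algebra $H^*(G,k)$. Taking $V$ simple shows that the dimensions of the terms of a minimal projective resolution are eventually quasi-polynomial. The two-term recurrence and duality then show that $\dim\Omega^mM_j$ is one quasi-polynomial for $m\gg0$ and another for $m\ll0$.

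Fix $j$. Write $\dim\Omega^mM_j$ as a linear combination of terms $m^a\zeta^m$, with $\zeta$ a root of unity, plus a sequence $e_m$ that vanishes for $m\gg0$. The term $m^a\zeta^m$ contributes $((u\partial_u)^aF_j)(\zeta,z)\in\mathbb C(z)$ to $f$. The series $E(u)=\sum e_mu^{-m-1}$ converges on $0<|u|<1$ to a rational function, and the sequence $e_m$ contributes
$$\frac1{2\pi i}\oint_{|u|=1/2}F_j(u,z)E(u)\,du.$$

Since $h(u,0)=u^\nu$, exactly $\nu$ roots are small, counted with multiplicity, and the others tend to infinity. The integral is thus the sum of the residues at $0$ and at the distinct small roots. The residue at $\rho$ lies in $\mathbb C(z,\rho)$, which proves the first claim.

The sum is fixed by every Galois automorphism over $\mathbb C(z)$ that fixes the factor $\prod_{\rho\text{ small}}(u-\rho)$ of $h$. Since $h$ has at most $\binom d\nu$ monic factors of degree $\nu$, the series $f$ has at most that many conjugates. ∎

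### A transcendental core series

**Theorem D** ([M, Theorem 6.4]). *Let $p=2$ and $G=(\mathbb Z/4)^2\twoheadrightarrow H=(\mathbb Z/2)^2$. Inflate $N=\Omega_Hk\oplus\Omega_H^{-1}k$ to $G$. Then $M=\Omega_GN\oplus\Omega_G^{-1}N$ has a transcendental core series.*

Meng computes the dimension of every $\Omega_G^j\Omega_H^ik$. We treat the self-dual module $N^{\otimes n}$ as a whole, which removes the case distinctions. The final step, detecting a logarithm, is the same as his.

*Proof.* Let $n=2m$ and $B=\binom{2m}m$. Telescoping $(n-2i)\binom ni=n\big[\binom{n-1}i-\binom{n-1}{i-1}\big]$ gives $\sum_i\binom ni|n-2i|=nB$. The module $W=N^{\otimes n}$ is self-dual of dimension $6^n$. Let $b$ be the dimension of its socle.

Write $kG=k[x,y]/(x^4,y^4)$ and tensor the resolution of Section 2 with $W$ over $kG$. As $x^3$ and $y^3$ kill $W$, the result is a direct sum of Koszul complexes $W\to W^2\to W$, shifted by $2i+2j$ for $i,j\ge0$. The outer homology groups of each are the socle and the top of $W$, and its Euler characteristic is zero. So its homology has dimensions $b,2b,b$.

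The Betti numbers of $W$ thus have generating function $b(1+z)^2/(1-z^2)^2=b/(1-z)^2$. Hence
$$\dim\Omega_G^jW+\dim\Omega_G^{j+1}W=16b(j+1)\qquad(j\ge0).$$
With self-duality, this gives $\dim\Omega_G^jW=6^n+8b|j|$ for all even $j$. By (1),
$$c_n(M)=\sum_i\binom ni\dim\Omega_G^{n-2i}W=12^n+8bnB.$$

To find $b$, use the additive function $4\dim\operatorname{soc}-\dim$, which vanishes on $kH$. By the resolution of Section 2, $\Omega_H^jk$ has dimension $2|j|+1$. Its socle has dimension $j$ for $j>0$ and $|j|+1$ for $j\le0$. Decomposing $W$ over $H$ by (1) and pairing $j$ with $-j$ gives $4b-6^n=2nB+2^n+2B$. Therefore
$$c_{2m}(M)=144^m+4m(36^m+4^m)B+8m(2m+1)B^2.$$

The first two terms have algebraic generating functions, since $\sum\binom{2m}mz^m=(1-4z)^{-1/2}$. Suppose the core series were algebraic. Then so would be its even part, and hence so would $\sum w_mz^m$, where by Stirling's series
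$$w_m=\frac{m(2m+1)B^2}{16^m}=\frac1\pi\Big(2m+\frac12-\frac3{16m}+O(m^{-2})\Big).$$
Subtracting a rational function would leave an algebraic function $F(z)\sim\frac3{16\pi}\log(1-z)$ as $z\uparrow1$. But the monomials $(1-z)^iF^j$ then have pairwise different orders of growth, so they satisfy no nontrivial linear relation. This is a contradiction. ∎

## References

- **[B]** D. J. Benson, *Representations and Cohomology I*, Cambridge University Press, 1991, §§1.5 and 3.1.
- **[BS]** D. Benson and P. Symonds, *The non-projective part of the tensor powers of a module*, arXiv:1902.02895.
- **[BDS]** A. Bostan, L. Dumont and B. Salvy, *Algebraic diagonals and walks*, arXiv:1510.04080.
- **[CHU]** A. Chirvasitu, T. Hudson and A. Upadhyay, *Recursive sequences attached to modular representations of finite groups*, J. Algebra 602 (2022), 599–636.
- **[Cho]** Y.-K. Cho, *Absolute moments and Fourier-based probability metrics*, arXiv:1510.08667.
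- **[E]** L. Evens, *The cohomology ring of a finite group*, Trans. Amer. Math. Soc. 101 (1961), 224–239.
- **[HM]** C. Han and P. Monsky, *Some surprising Hilbert–Kunz functions*, Math. Z. 214 (1993), 119–135.
- **[M]** C. Meng, *Asymptotic behavior of modular representations over abelian $p$-groups*, arXiv:2603.11592.
- **[vB]** B. von Bahr, *On the convergence of moments in the central limit theorem*, Ann. Math. Statist. 36 (1965), 808–818.
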